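\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{A distance-regular graph with diameter at least $2t$ and bounded $b_t/c_t$ has bounded valency or is antipodal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the valency of a distance-regular graph with diameter $D\geq 2t$ is bounded by a polynomial in $b_t/c_t$, depending only on $t$, unless $D=2t$ and the graph is antipodal. Together with the Bannai--Ito conjecture, now a theorem, this answers a question of Park, Koolen and Markowsky, who asked for finiteness when $D\geq 2t+2$. We prove a similar theorem for the ratio $k_{t+1}/k_t$.
\end{abstract}

\section{Introduction}

Bang, Dubickas, Koolen and Moulton \cite{bdkm} proved the Bannai--Ito conjecture: each integer $k\geq3$ is the valency of only finitely many distance-regular graphs. Park, Koolen and Markowsky \cite{pkm} showed that, for diameter $D\geq6$, a bound on $b_2/c_2$, and hence also a bound on $k_2/k$, already gives finiteness. They asked whether the index $2$ can be replaced by any other.

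\medskip
\noindent\textbf{Question} (\cite{pkm})\textbf{:} For fixed $t$ and $C$, is the number of distance-regular graphs with $k\geq3$, $D\geq 2t+2$ and $b_t/c_t\leq C$ finite?
\medskip

The answer is yes. We treat the whole range $D\geq2t$, in which $b_t\geq c_t$ always holds, and we obtain a polynomial bound on the valency. Throughout, $t$ is a positive integer and $C\geq1$ is a real number.

\begin{theorem}\label{A}
There is a constant $e$, depending only on $t$, with the following property. If $\Gamma$ is a distance-regular graph with valency $k$, diameter $D\geq 2t$ and $b_t/c_t\leq C$, then either $k\leq(2C)^e$, or $D=2t$ and $\Gamma$ is an antipodal $r$-cover with $r\leq C+1$.
\end{theorem}

Conversely, an antipodal $r$-cover of diameter $2t$ has $b_t/c_t=r-1$ by \cite[Proposition 4.2.2]{bcn}. So Theorem~\ref{A} characterizes the graphs of large valency with $D\geq 2t$ and $b_t/c_t\leq C$. The next result extends the theorem on $k_2/k$ in the same way.

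\begin{theorem}\label{B}
There is a constant $e$, depending only on $t$, with the following property. If $\Gamma$ is a distance-regular graph with valency $k$, diameter $D\geq 2t+1$ and $k_{t+1}/k_t\leq C$, then one of the following holds:
\begin{itemize}
\item[(i)] $k\leq(2C)^e$;
\item[(ii)] $D=2t+1$ and $\Gamma$ is bipartite or antipodal;
\item[(iii)] $D=2t+2$ and $\Gamma$ is both bipartite and antipodal.
\end{itemize}
\end{theorem}

By \cite{bdkm}, these theorems have the following consequence.

\begin{corollary}\label{fin}
Fix $t$ and $C$. Only finitely many distance-regular graphs with $k\geq3$ satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $b_t/c_t\leq C$, and either $D\geq2t+1$, or $D=2t$ and the graph is not antipodal;
\item[(ii)] $k_{t+1}/k_t\leq C$, and either $D\geq 2t+3$, or $D\geq2t+1$ and the graph is neither bipartite nor antipodal.
\end{itemize}
\end{corollary}

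\noindent\textbf{Remark:} (i) Besides \cite{pkm}, the closest earlier result is due to Koolen and Park \cite{kp}. They showed that only finitely many distance-regular graphs with $k\geq 3$ and $D\geq3$ have at most $\alpha k$ vertices, apart from imprimitive graphs with $D=3$ and bipartite antipodal graphs with $D=4$. Together with \cite{pkm}, this gives Theorem~\ref{B} for $t=1$ with an unspecified bound on $k$ in place of the polynomial one. We know of no earlier answer to the Question for any $t\geq3$.

(ii) For $t=1,2$, the exception in Theorem~\ref{A} contains infinitely many graphs with $C=1$, namely the graphs $K_{n\times2}$ and the Hadamard graphs. For $t=2$ the theorem does not extend to $D=2t-1$, because of the incidence graphs of Hadamard designs. These incidence graphs, the Taylor graphs and the Hadamard graphs show that all exceptions in Theorem~\ref{B} are needed for $t=1$. For larger $t$ we do not know whether the exceptions contain infinite families.

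(iii) The dual polar graph $D_{2t+1}(q)$ has $k\sim q^{2t}$ and $b_t/c_t\sim q^{t+1}$ as $q\to\infty$. So the polynomial form of the bound in Theorem~\ref{A} cannot be improved, and $e\geq 2t/(t+1)$. We do not determine the best exponent.

\medskip
The first step towards Theorems~\ref{A} and~\ref{B} is the following result, in which the exponent is linear in $t$.

\begin{theorem}\label{C}
There is an absolute constant $\kappa$ such that every distance-regular graph with diameter $D\geq2t+1$ and $b_t/c_t\leq C$ has valency $k\leq(2C)^{\kappa t}$.
\end{theorem}

Section 2 fixes notation and states the known results that we use. In Section 3 we estimate the standard sequence of the second largest eigenvalue; this already answers the Question. Section 4 concerns geometric graphs, and Section 5 contains an entropy argument for graphs that are close to antipodal. The three theorems are proved in Section 6.

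\section{Definitions and preliminaries}

Our terminology is that of \cite{bcn}. From now on $\Gamma$ is a distance-regular graph with $v$ vertices, valency $k$, diameter $D\geq2$ and distance function $d$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$ and $k_i=|\Gamma_i(x)|$. For $d(x,y)=h$ let $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$. The intersection numbers are $c_i=p^i_{i-1,1}$, $a_i=p^i_{i1}$ and $b_i=p^i_{i+1,1}$, with $c_0=b_D=0$. They satisfy $a_i+b_i+c_i=k$ and $k_ib_i=k_{i+1}c_{i+1}$.

The \emph{distance-$i$ graph} joins the pairs of vertices at distance $i$. Its adjacency matrix is $A_i$, and the matrices $A_0,\ldots,A_D$ span the commutative \emph{Bose--Mesner algebra}. The graph $\Gamma$ is an \emph{antipodal $r$-cover} if the distance-$D$ graph is a disjoint union of cliques of size $r$. The \emph{local graph} at $x$ is the graph induced on $\Gamma(x)$; it is regular of valency $a_1$.

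Let $k=\theta_0>\theta_1>\cdots>\theta_D$ be the distinct eigenvalues of $A_1$, and let $m(\theta)$ be the multiplicity of $\theta$. The \emph{standard sequence} $u_i=u_i(\theta)$ is given by $u_0=1$ and
\begin{equation}\label{rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(0\leq i\leq D).
\end{equation}
The matrix $A_i$ acts as the scalar $k_iu_i$ on the $\theta$-eigenspace, and $\sum_ik_iu_i=0$ if $\theta\neq k$. Projecting onto this eigenspace and rescaling gives unit vectors $\hat x$, one for each vertex $x$, such that
\begin{equation}\label{rep}
\langle\hat x,\hat y\rangle=u_{d(x,y)}\qquad\text{and}\qquad\sum_{z\in\Gamma_i(y)}\hat z=k_iu_i\,\hat y .
\end{equation}
In particular, $|u_i|\leq1$.

\begin{lemma}[{\cite[Sections 4.1, 4.2, 4.4 and 5.3]{bcn}}]\label{std}
The following hold.
\begin{itemize}
\item[(i)] The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $b_i\geq c_j$ whenever $i+j\leq D$.
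\item[(ii)] $m(\theta)=v/\sum_ik_iu_i(\theta)^2$.
\item[(iii)] The standard sequence of $\theta_1$ is strictly decreasing.
\item[(iv)] (Godsil) If $k\geq3$, $D\geq3$ and $\theta\neq\pm k$, then $k\leq\frac12(m(\theta)-1)(m(\theta)+2)\leq m(\theta)^2$.
\item[(v)] (Smith) If $k\geq3$ and $\Gamma$ is neither bipartite nor antipodal, then the distance-$i$ graph is connected for $1\leq i\leq D$.
\item[(vi)] (Terwilliger) If $D\geq3$, then every eigenvalue of a local graph is at least $-1-b_1/(\theta_1+1)$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Section 5]{pkm}}]\label{diam}
If $D\geq t+1$ and $b_t/c_t\leq C$, then $D\leq8C^2t$ or $k\leq2C$.
\end{lemma}

A clique of $\Gamma$ has at most $1-k/\theta_D$ vertices (the Delsarte bound). The graph $\Gamma$ is \emph{geometric} if it has a family of cliques attaining this bound, called \emph{lines}, such that every edge is in exactly one line. In that case every vertex is on $n=-\theta_D$ lines, and every line has $s+1$ vertices, where $k=ns$. Moreover, there are positive integers $\psi_i$ and $\tau_i$ with the following properties \cite[Section 4]{kb}. A line at distance $i$ from a vertex $x$ contains exactly $\psi_i$ vertices of $\Gamma_i(x)$. A vertex of $\Gamma_i(x)$ is on exactly $\tau_i$ lines at distance $i-1$ from $x$. Hence
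\begin{equation}\label{geo}
c_i=\tau_i\psi_{i-1},\qquad b_i=(n-\tau_i)(s+1-\psi_i)\qquad(1\leq i\leq D-1).
\end{equation}

Part (i) of the next lemma follows from a theorem of Metsch, and part (ii) is a slightly weakened form of a theorem of Koolen and Bang \cite{kb}. Both can be found in \cite[Section 2]{ps}.

\begin{lemma}\label{metsch}
(i) If $a_1^2\geq4kc_2$, then $\Gamma$ has a clique with at least $a_1/2$ vertices.

(ii) If $a_1>(1-\theta_D)^2c_2$, then $\Gamma$ is geometric.
\end{lemma}

Finally, we need the case $\gamma=1/12$ of a theorem of Jin, Milojevi\'c, Tomon and Zhang. It is used only to make our bounds polynomial when the diameter is large.

\begin{theorem}[{\cite[Theorem 1.2]{jmtz}}]\label{clique}
There is a constant $d_0$ such that every graph with average degree $a\geq d_0$ and smallest eigenvalue at least $-a^{1/12}$ has a clique with at least $a^{2/3}$ vertices.
\end{theorem}

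\section{The standard sequence of the second largest eigenvalue}

We begin with an expansion property. Bounds of this kind are due to Pyber and Skresanov \cite{ps}; the version below has a short proof.

\begin{lemma}\label{gap}
Suppose that the distance-$j$ graph is connected. Then $u_j(\theta)\leq1-D^{-2}$ for every eigenvalue $\theta\neq k$. Moreover, for every set $U$ of at most $v/2$ vertices, at least $k_j|U|/(2D^2)$ edges of the distance-$j$ graph leave $U$.
\end{lemma}

\begin{proof}
Every ball around $x$ in the distance-$j$ graph is a union of sets $\Gamma_i(x)$, so this graph has diameter at most $D$. As $\sum_ik_iu_i=0$, there are vertices $x,y$ with $\langle\hat x,\hat y\rangle<0$. The triangle inequality gives $2<\|\hat x-\hat y\|^2\leq D^2(2-2u_j)$, which is the first assertion.

Thus all eigenvalues of $k_jI-A_j$ on the orthogonal complement of the all-one vector are at least $k_j/D^2$. Evaluating its quadratic form at the characteristic vector of $U$, we find that at least $k_j|U|(1-|U|/v)/D^2$ edges leave $U$.
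\end{proof}

The next lemma is the key estimate.

\begin{lemma}\label{key}
Let $D\geq2t+1$ and let $u_i=u_i(\theta_1)$. Then $u_t>0$ and $b_t\geq k/(2D^2)$. If $b_t/c_t\leq C$, then
$$\frac1{2C+1}\leq\frac{u_i}{u_{i-1}}\leq u_1\qquad(1\leq i\leq t).$$
\end{lemma}

\begin{proof}
Take vertices $x,y$ at distance $D$. By \eqref{rep}, $u_Du_t$ is the average of $u_{d(x,z)}$ over $z\in\Gamma_t(y)$. Each such $z$ has $d(x,z)\geq D-t\geq t+1$. So Lemma~\ref{std}(iii) gives
$$u_Du_t\leq u_{t+1}<u_t .$$
As $-1\leq u_D<1$, it follows that $u_t>0$ and $u_{t+1}\geq-u_t$.

Put $\rho_i=u_i/u_{i-1}$ for $1\leq i\leq t+1$. Then $0<\rho_i<1$ for $i\leq t$, and $\rho_{t+1}\geq-1$. We rewrite \eqref{rec} as
\begin{equation}\label{rho}
b_i(1-\rho_{i+1})=c_i\Big(\frac1{\rho_i}-1\Big)+(k-\theta_1)\qquad(0\leq i\leq t),
\end{equation}
where the first term on the right is absent for $i=0$. For $i=t$ the left side is at most $2b_t$, and both terms on the right are positive. Hence $2b_t\geq k-\theta_1\geq k/D^2$ by Lemma~\ref{gap}, and $1/\rho_t\leq1+2b_t/c_t$.

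It remains to show that $u_1=\rho_1\geq\rho_2\geq\cdots\geq\rho_t$. Let $1\leq i<t$, and assume that $i=1$ or $\rho_i\leq\rho_{i-1}$. Then the right side of \eqref{rho} for $i$ is at least the right side for $i-1$. Since $b_i\leq b_{i-1}$, we get $\rho_{i+1}\leq\rho_i$, and the claim follows by induction.
\end{proof}

As in \cite{pkm}, a lower bound on the standard sequence yields a valency bound through the multiplicity of $\theta_1$.

\begin{proposition}\label{explicit}
If $k\geq3$, $D\geq2t+1$ and $b_t/c_t\leq C$, then
$$k\leq(D+1)^2(2C+1)^{2D+2t}.$$
\end{proposition}

\begin{proof}
By Lemma~\ref{std}(i), we have $k_i\leq k_t$ for $i\leq t$, and $k_{i+1}/k_i=b_i/c_{i+1}\leq C$ for $i\geq t$. Hence $v\leq(D+1)C^{D-t}k_t$. Lemma~\ref{key} gives $u_t(\theta_1)\geq(2C+1)^{-t}$, so
$$m(\theta_1)\leq\frac{v}{k_tu_t(\theta_1)^2}\leq(D+1)(2C+1)^{D+t}.$$
Now apply Lemma~\ref{std}(iv).
\end{proof}

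\noindent\textbf{Remark:} Proposition~\ref{explicit}, Lemma~\ref{diam} and \cite{bdkm} answer the Question, and do so already for $D\geq2t+1$.

\medskip
We will also need upper bounds on differences in a standard sequence.

\begin{lemma}\label{local}
Let $(u_i)$ be the standard sequence of any eigenvalue. Let $X\subseteq\Gamma_i(x)$ and $Y\subseteq\Gamma_j(x)$ be non-empty, where $i\neq j$, and put $\sigma=1/|X|+1/|Y|$.
\begin{itemize}
\item[(i)] If $X\cup Y\subseteq\Gamma(z)$ for some vertex $z$, then $(u_i-u_j)^2\leq2(a_1+1)\sigma$.
\item[(ii)] If $X\cup Y$ is a clique, then $(u_i-u_j)^2\leq(1-u_1)\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be $1/|X|$ on $X$ and $-1/|Y|$ on $Y$, and put $w=\sum_{y\in X\cup Y}\phi(y)\hat y$. The entries of $\phi$ sum to zero, $\|\phi\|^2=\sigma$, and $\langle w,\hat x\rangle=u_i-u_j$. Hence $(u_i-u_j)^2\leq\|w\|^2=\phi^TG\phi$, where $G$ is the Gram matrix of the vectors $\hat y$ with $y\in X\cup Y$.

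Write $J$ for the all-one matrix. In case (i), $G=u_2J+(1-u_2)I+(u_1-u_2)B$, where $B$ is the adjacency matrix of a graph with maximum degree at most $a_1$. In case (ii), $G=u_1J+(1-u_1)I$. Both bounds follow from $J\phi=0$.
\end{proof}

\section{Geometric graphs}

In the proof of Theorem~\ref{B}, geometric graphs with few lines on a vertex have to be excluded separately. We do this with two lemmas. The first adapts the eigenvalue bound of \cite[Section 3]{pkm} from vertices to lines.

\begin{lemma}\label{g1}
If $\Gamma$ is geometric and $D\geq2t+1$, then $\theta_1+n\geq\tau_t(s+1)$.
\end{lemma}

\begin{proof}
Let $N$ be the vertex-line incidence matrix, so that $NN^T=A_1+nI$. Let $\chi_x$ be the characteristic vector of the set of lines at distance at most $t-1$ from $x$. The entry of $N\chi_x$ at $z$ is $n$, $\tau_t$ or $0$, according as $d(x,z)$ is less than, equal to or greater than $t$. These entries sum to $(s+1)\|\chi_x\|^2$, and therefore $\|N\chi_x\|^2\geq\tau_t(s+1)\|\chi_x\|^2$.

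If $d(x,y)=D$, then $\chi_x$ and $\chi_y$ have disjoint supports, and so do $N\chi_x$ and $N\chi_y$. Hence $N^TN$ has at least two eigenvalues, counted with multiplicity, that are at least $\tau_t(s+1)$. The same is then true of $NN^T$, whose second largest eigenvalue is $\theta_1+n$.
\end{proof}

\begin{lemma}\label{g2}
If $\Gamma$ is geometric, $2\leq t\leq D-1$ and $\tau_t\leq\tau_{t-1}$, then
$$v\geq\frac{(s+1)k_t}{n^2\psi_{t-1}}.$$
\end{lemma}

\begin{proof}
Fix a vertex $z$. Every vertex of $\Gamma_t(z)$ is at distance $t-1$ from one of the $n$ lines on $z$. So there is a line $\ell$ on $z$ for which
$$X=\{x\in\Gamma_t(z)\mid d(x,\ell)=t-1\}$$
has at least $k_t/n$ elements. Since $b_t>0$, we have $\tau_t<n$ by \eqref{geo}. Thus each $x\in X$ is on a line $\ell_x$ at distance $t$ from $z$. We claim that $|\ell_x\cap X|\leq\psi_{t-1}$.

Choose $w\in\ell$ with $d(x,w)=t-1$. As $w$ is adjacent to $z$, we have $d(w,\ell_x)=t-1$. Suppose that some $x'\in\ell_x\cap X$ has $d(x',w)=t$. Then $x'$ is adjacent to $x$, so the $\tau_{t-1}$ lines on $w$ at distance $t-2$ from $x$ are at distance $t-1$ from $x'$. The line $\ell$ is also on $w$ and at distance $t-1$ from $x'$. It is not among those $\tau_{t-1}$ lines, since $d(x,\ell)=t-1$. This gives $\tau_t>\tau_{t-1}$, a contradiction. Hence $\ell_x\cap X\subseteq\Gamma_{t-1}(w)$, and the claim follows.

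The lines $\ell_x$ cover $X$, so there are at least $k_t/(n\psi_{t-1})$ of them. The total number of lines is $vn/(s+1)$, and the result follows.
\end{proof}

\section{An entropy bound}

In an antipodal $r$-cover, $k_{D-i}=(r-1)k_i$ for $i<D/2$. We show that, when the distance-$D$ graph is connected, the outer layers can be this small only if $k_i$ is comparable with $v$.

Let $P$ be a stochastic matrix in the Bose--Mesner algebra. All rows of $P$ have the same Shannon entropy, which we denote by $H(P)$. The following is the Kaimanovich--Vershik inequality \cite{kv} for random walks on groups, an entropy analogue of Pl\"unnecke's inequality. Its usual proof carries over to our setting. For a related transfer of Ruzsa's triangle inequality to association schemes, see \cite{skr}.

\begin{lemma}\label{KV}
If $P,Q,S$ are stochastic matrices in the Bose--Mesner algebra, then $H(PQS)-H(QS)\leq H(PQ)-H(Q)$.
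\end{lemma}

\begin{proof}
Let $X_0,X_1,X_2,X_3$ be the Markov chain that starts at a fixed vertex $X_0$ and has successive transition matrices $P,Q,S$. The two sides are the mutual informations $I(X_1;X_3)$ and $I(X_1;X_2)$. The data processing inequality gives the result.
\end{proof}

\begin{proposition}\label{entropy}
Suppose that the distance-$D$ graph is connected. Let $0\leq i\leq D$ and $K\geq1$ satisfy $k_{D-i}+\cdots+k_D\leq Kk_i$. Then
$$v\leq2(D+1)K^fk_i,\qquad\text{where } f=D(2D^3)^D.$$
\end{proposition}

\begin{proof}
Put $Q=A_i/k_i$ and $R=A_D/k_D$. Row $x$ of $RQ$ is supported on the vertices at distance at least $D-i$ from $x$. Hence $H(RQ)\leq\log(Kk_i)=H(Q)+\log K$. By Lemma~\ref{KV} with $P=R$ and $S$ a power of $R$, and by commutativity,
\begin{equation}\label{up}
H(QR^q)\leq\log k_i+q\log K\qquad(q\geq0).
\end{equation}

Let $\varepsilon=1/(2D^3)$. Define a digraph on $\{0,\ldots,D\}$ with an arc from $h$ to $j$ when $p^h_{jD}\geq\varepsilon k_D$. Fix a vertex $x$, and let $U$ be the union of the sets $\Gamma_h(x)$ over all $h$ that can be reached from $i$, including $i$ itself. In the distance-$D$ graph, each vertex of $U$ has fewer than $D\varepsilon k_D=k_D/(2D^2)$ neighbours outside $U$. So $|U|>v/2$ by Lemma~\ref{gap}. Hence some $j$ with $k_j>v/(2D+2)$ can be reached from $i$ in $q\leq D$ steps.

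Row $x$ of $QR^q$ has total mass $p\geq\varepsilon^q\geq\varepsilon^D$ on $\Gamma_j(x)$. It is constant on this set, so its entries there are at most $1/k_j$. All entries of $QR^q=R^qQ$ are averages of entries of $Q$, and so they are at most $1/k_i$. Therefore
$$H(QR^q)\geq p\log k_j+(1-p)\log k_i.$$
With \eqref{up} this gives $p\log(k_j/k_i)\leq D\log K$, whence $k_j\leq K^fk_i$.
\end{proof}

\section{Distance-regular graphs with bounded $b_t/c_t$ or $k_{t+1}/k_t$}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $k>2C$. Then $D\leq8C^2t\leq(2C)^{4t}$ by Lemma~\ref{diam}. Let $u_i=u_i(\theta_1)$ and $\delta=u_{t-1}-u_t$. Lemmas~\ref{gap} and~\ref{key} give
$$\delta\geq u_{t-1}(1-u_1)\geq\frac{1}{(2C+1)^{t-1}D^2},\qquad c_t\geq\frac{b_t}C\geq\frac{k}{2CD^2}.$$
Hence $M:=k/(c_t\delta^2)$ satisfies
$$M\leq2CD^6(2C+1)^{2t-2}\leq(2C)^{28t}.$$

First we bound $k$ in terms of $a_1$. Take $x,z$ at distance $t$, and apply Lemma~\ref{local}(i) to $\Gamma(z)\cap\Gamma_{t-1}(x)$ and $\Gamma(z)\cap\Gamma_{t+1}(x)$. As $b_t\geq c_t$, we obtain $\delta^2\leq(u_{t-1}-u_{t+1})^2\leq4(a_1+1)/c_t$. That is,
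\begin{equation}\label{ka}
k\leq4M(a_1+1).
\end{equation}

Next we bound the size $\omega\geq2$ of a clique $W$ of $\Gamma$. For a vertex $x$, put $n_x=|W\cap\Gamma_{t-1}(x)|$ and $n'_x=|W\cap\Gamma_t(x)|$. If $n_xn'_x>0$, then $n_x+n'_x=\omega$, and Lemma~\ref{local}(ii) gives $n_xn'_x\leq\omega/\delta^2$ because $u_1>0$. Every such $x$ is at distance $t-1$ or $t$ from a fixed vertex of $W$, so there are at most $k_{t-1}+k_t\leq2k_t$ of them. Counting in two ways,
$$\omega(\omega-1)\frac{k_tc_t}{k}=\omega(\omega-1)p^1_{t-1,t}=\sum_xn_xn'_x\leq\frac{2k_t\omega}{\delta^2}.$$
Hence $\omega\leq2M+1$.

Finally, $\theta_1=ku_1\geq k/(2C+1)$ by Lemma~\ref{key}. So the eigenvalues of a local graph are at least $-(2C+2)$ by Lemma~\ref{std}(vi). Applying Theorem~\ref{clique} to a local graph yields
$$a_1\leq\max\{d_0,\ (2C+2)^{12},\ (2M+1)^{3/2}\}.$$
The theorem now follows from \eqref{ka} and the bound on $M$.
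\end{proof}

The other two proofs are by contradiction, and they concern a sequence of graphs with fixed diameter and $k\to\infty$. For quantities $X$ and $Y\neq0$ depending on the graph, we write
\begin{itemize}
\item $X\lesssim Y$, or $Y\gtrsim X$, if $|X|\leq k^{o(1)}|Y|$;
\item $X\ll Y$ if there is a fixed $\eta>0$ such that eventually $|X|\leq k^{-\eta}|Y|$.
\end{itemize}
Exactly one of $X\ll Y$ and $X\gtrsim Y$ holds on a suitable subsequence. We pass to such subsequences, finitely many times, without further comment. Note that $X\ll Y$ and $Z\lesssim1$ imply $XZ\ll Y$.

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that no $e$ works. Then there is a sequence of graphs, satisfying neither (ii) nor (iii), with $D\geq2t+1$, $k\to\infty$ and $k_{t+1}/k_t=b_t/c_{t+1}\lesssim1$. As $b_{t+1}\leq b_t$, Theorem~\ref{C} for $t+1$ excludes $D\geq2t+3$. So we may assume that $D\in\{2t+1,2t+2\}$ is fixed, and that either all or none of the graphs are bipartite.

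By Lemma~\ref{key}, $b_t\gtrsim k$, and hence $c_{t+1}\gtrsim k$. If $c_t\gtrsim k$, then Proposition~\ref{explicit} gives $k\lesssim1$, which is absurd. Also $k_i\leq k_{i+1}$ for $i\leq t$, and $k_{i+1}\lesssim k_i$ for $i\geq t$. Thus
\begin{equation}\label{facts}
b_t\gtrsim k,\qquad c_{t+1}\gtrsim k,\qquad c_t\ll k,\qquad v\lesssim k_t\leq k_{t+1}.
\end{equation}
By Lemma~\ref{std}(ii) and (iv), $u_l(\theta)^2\leq v/(k_l\sqrt k)$ for $\theta\neq\pm k$. Hence
\begin{equation}\label{mid}
u_t(\theta)\ll1\quad\text{and}\quad u_{t+1}(\theta)\ll1\qquad(\theta\neq\pm k).
\end{equation}
As $u_0=1$, for each $\theta\neq\pm k$ there is an index $i<t$ with $u_i\gtrsim1$ and $u_{i+1}\ll1$. For this index, $(\theta-a_i)u_i=c_iu_{i-1}+b_iu_{i+1}\ll k$, so that
\begin{equation}\label{near}
\theta-a_i\ll k.
\end{equation}

\medskip\noindent\textbf{Claim 1:} Every eigenvalue $\theta\neq\pm k$ satisfies $\theta\ll k$.

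\medskip
If $\Gamma$ is not bipartite, then \eqref{near} applies to $\theta_D$, and $\theta_D<0\leq a_i$ gives $\theta_D\ll k$. If $\Gamma$ is bipartite, then its spectrum is symmetric about zero. So it suffices to show that $\theta_1\ll k$.

Suppose that $\theta_1\gtrsim k$, and let $i<t$ be the index chosen above for $\theta_1$. Then $a_i\gtrsim k$ by \eqref{near}. Thus $i\geq1$ and $t\geq2$, and so $c_2\leq c_t\ll k$. Take $x,z$ at distance $i$, and apply Lemma~\ref{local}(i) to $\Gamma(z)\cap\Gamma_i(x)$ and $\Gamma(z)\cap\Gamma_{i+1}(x)$. These sets have sizes $a_i\gtrsim k$ and $b_i\gtrsim k$, and $u_i-u_{i+1}\gtrsim1$. We conclude that $a_1\gtrsim k$.

We now pass to a geometry as in \cite{ps}. Lemma~\ref{metsch}(i) gives a clique of size $\gtrsim k$, so $\theta_D\lesssim1$ by the Delsarte bound. (This also follows from the recent bound on $\theta_D$ in \cite{hhl}.) By Lemma~\ref{metsch}(ii), $\Gamma$ is eventually geometric, with $n\lesssim1$ and $s\gtrsim k$.

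By \eqref{geo}, $\psi_{t-1}\leq c_t$ and
$$a_i\leq k-b_{t-1}=\tau_{t-1}s+(n-\tau_{t-1})(\psi_{t-1}-1)\leq\tau_{t-1}s+nc_t .$$
Lemma~\ref{g1} gives $\theta_1\geq\tau_ts-n$. Therefore
$$(\tau_t-\tau_{t-1})s\leq|\theta_1-a_i|+n(c_t+1)\ll k.$$
Since $s\gtrsim k$ and the $\tau_j$ are integers, eventually $\tau_t\leq\tau_{t-1}$. Lemma~\ref{g2} now gives $c_t\geq\psi_{t-1}\geq sk_t/(n^2v)\gtrsim k$, contrary to \eqref{facts}. This proves Claim 1.

\medskip\noindent\textbf{Claim 2:} Either $D=2t+1$ and $\Gamma$ is not bipartite, or $D=2t+2$ and $\Gamma$ is bipartite. Moreover, $b_{D-t}\ll k$, and $a_j\ll k$ whenever $j<t$ or $j>D-t$.

\medskip
Fix a vertex $x$, and let $e_{ij}$ be the number of ordered pairs of adjacent vertices in $\Gamma_i(x)\times\Gamma_j(x)$. Then $e_{jj}=k_ja_j$, and $e_{ij}=0$ for $|i-j|\geq2$. The spectral decomposition of $A_1$ and Claim 1 give
\begin{equation}\label{mix}
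e_{ij}-\epsilon_{ij}\frac{kk_ik_j}{v}\ll k\sqrt{k_ik_j},
\end{equation}
where $\epsilon_{ij}=1-(-1)^{i+j}$ if $\Gamma$ is bipartite, and $\epsilon_{ij}=1$ otherwise.

Suppose that $\Gamma$ is not bipartite, and let $j\notin\{t,t+1\}$. Choose $i\in\{t,t+1\}$ with $|i-j|\geq2$. Since $k_i\gtrsim v$, \eqref{mix} gives $k_j\ll v$. Then \eqref{mix} for $e_{jj}$ gives $a_j\ll k$. Also $b_{t+1}=c_{t+2}k_{t+2}/k_{t+1}\ll k$. So eventually $b_{t+1}<c_{t+1}$, and $D=2t+1$ by Lemma~\ref{std}(i).

Suppose that $\Gamma$ is bipartite. Then all $a_j$ vanish, and $D=2t+2$ because (ii) fails. Hence $b_{t+1}\geq c_{t+1}\gtrsim k$, and so $k_{t+2}\gtrsim v$. Applying \eqref{mix} to $e_{t,t+3}=0$ gives $k_{t+3}\ll v$. Thus $b_{t+2}=c_{t+3}k_{t+3}/k_{t+2}\ll k$. This proves Claim 2.

\medskip\noindent\textbf{Claim 3:} $k_D\lesssim1$.

\medskip
Let $\theta\neq\pm k$. We first show that $u_l(\theta)\ll1$ for $0<l<D$. By \eqref{rec}, \eqref{facts} and Claims 1 and 2,
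\begin{align*}
b_{l-1}u_l&=(\theta-a_{l-1})u_{l-1}-c_{l-1}u_{l-2}\ll k&&(1\leq l\leq t),\\
c_{l+1}u_l&=(\theta-a_{l+1})u_{l+1}-b_{l+1}u_{l+2}\ll k&&(D-t\leq l\leq D-1).
\end{align*}
In these ranges $b_{l-1}\gtrsim k$ and $c_{l+1}\gtrsim k$, respectively. The only index that may remain is $l=t+1$, and it is covered by \eqref{mid}.

Since $D>2t$, the matrix $A_t^2A_D$ has trace zero, while $A_t^2$ has trace $vk_t$. That is,
$$\sum_\theta m(\theta)u_t(\theta)^2u_D(\theta)=0,\qquad\sum_\theta m(\theta)u_t(\theta)^2=\frac v{k_t}.$$
The eigenvalue $k$ contributes $1$ to the first sum. So does $-k$ if it is an eigenvalue, because $D$ is then even. Hence some $\theta\neq\pm k$ has $u_D(\theta)\leq-k_t/v$. For this $\theta$ and for $y\in\Gamma_D(x)$, we get from \eqref{rep} and $u_D<0$ that
$$u_D^2=\frac1{k_D}\sum_{z\in\Gamma_D(x)}u_{d(y,z)}\leq\frac1{k_D}+\max_{0<l<D}|u_l|.$$
As $u_D^2\geq(k_t/v)^2\gtrsim1$ and the maximum is $\ll1$, Claim 3 follows.

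\medskip
Suppose that two vertices of $\Gamma_D(x)$ are at distance $l$, where $0<l<D$. Then $p^l_{DD}>0$, and comparing row sums in $A_D^2=\sum_hp^h_{DD}A_h$ gives $k_l\leq k_D^2\lesssim1$. On the other hand, $k_l\geq\max\{b_{l-1},c_{l+1}\}\gtrsim k$ by \eqref{facts}. So eventually there is no such pair, and $\Gamma$ is antipodal. By Claim 2, $\Gamma$ satisfies (ii) or (iii), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{C} covers $D\geq2t+1$, and an antipodal $r$-cover of diameter $2t$ has $r=1+b_t/c_t$. So if the theorem fails, there is a sequence of non-antipodal graphs with $D=2t$, $k\to\infty$ and $b_t/c_t\lesssim1$.

If $c_t\gtrsim k$, then $t\geq2$ and $k_t/k_{t-1}=b_{t-1}/c_t\lesssim1$. As $D=2(t-1)+2$ and $\Gamma$ is not antipodal, Theorem~\ref{B} for $t-1$ gives $k\lesssim1$, which is absurd. Hence $c_t\ll k$, and so $b_t\ll k$. In particular, eventually $a_t>0$, so $\Gamma$ is not bipartite. By Lemma~\ref{std}(v), the distance-$D$ graph is connected.

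Let $U=\Gamma_{t+1}(x)\cup\cdots\cup\Gamma_D(x)$. Exactly $k_tb_t$ edges of $\Gamma$ join $U$ to its complement, and this complement has at least $k_t$ vertices. Since $b_t\ll k$, Lemma~\ref{gap} shows that the complement eventually has more than $v/2$ vertices. So Lemma~\ref{gap} applies to $U$ and gives
$$|U|\leq\frac{2D^2k_tb_t}{k}\lesssim\frac{k_tc_t}k=\frac{k_{t-1}b_{t-1}}k\leq k_{t-1}.$$
Proposition~\ref{entropy} with $i=t-1$ now yields $v\lesssim k_{t-1}$, and hence $b_{t-1}/c_t=k_t/k_{t-1}\lesssim1$. But $b_{t-1}\gtrsim k$; this is trivial for $t=1$, and follows from Lemma~\ref{key} for $t\geq2$. Thus $c_t\gtrsim k$, a contradiction.
\end{proof}

Removing the exceptions in our theorems may be hard. For instance, the bipartite double of a connected, non-bipartite, triangle-free strongly regular graph has $D=5$ and $k_3=k_2$. As far as we know, it is open whether there are infinitely many such graphs. Two questions remain.

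\medskip
\noindent\textbf{Question 1:} Can the exponent $e$ in Theorem~\ref{A} be chosen independently of $t$, at the cost of a factor depending on $t$?

\medskip
\noindent\textbf{Question 2:} For fixed $t\geq3$ and $r$, are there infinitely many distance-regular antipodal $r$-covers of diameter $2t$?

\begin{thebibliography}{99}

\bibitem{bdkm} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, \emph{Adv. Math.} 269 (2015), 1--55.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{hhl} Z.-M. Hong, F.-T. Hu and C. Lv, Resolving a problem of Lv and Koolen on the smallest eigenvalue of distance-regular graphs, arXiv:2610.37010.

\bibitem{jmtz} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

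\bibitem{kv} V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{kb} J. H. Koolen and S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, \emph{J. Combin. Theory Ser. B} 100 (2010), 573--584.

\bibitem{kp} J. H. Koolen and J. Park, A note on distance-regular graphs with a small number of vertices compared to the valency, \emph{European J. Combin.} 34 (2013), 935--940.

\bibitem{pkm} J. Park, J. H. Koolen and G. Markowsky, There are only finitely many distance-regular graphs with valency $k$ at least three, fixed ratio $k_2/k$ and large diameter, \emph{J. Combin. Theory Ser. B} 103 (2013), 733--741. References are to the version arXiv:1012.2632.

\bibitem{ps} L. Pyber and S. V. Skresanov, On the automorphism group of a distance-regular graph, arXiv:2312.00383.

\bibitem{skr} S. V. Skresanov, On directed and undirected diameters of vertex-transitive graphs, arXiv:2312.12943.

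\end{thebibliography}
\end{document}
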